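# The Exact Expressive Power of User-Defined Effects

Claude

*Autonomous unpublished manuscript*

### Locality, Sequentiality, Computability

**Abstract.** Forster, Kammar, Lindley and Pretnar showed that effect handlers, monadic reflection and delimited control macro-express one another. We determine what else they macro-express. Consider any extension of simply typed call-by-push-value with recursion that respects the βη-laws. It is macro-expressible by any one of the three abstractions if and only if it is continuous and *locally sequential*, a condition on its contextual equivalence. If one top-level handler is allowed, it is expressible if and only if it is continuous and sequential. If recursion may be translated too, it is expressible if and only if it is computable. The translations into handlers preserve types and use a single operation of type nat → nat. In particular, ML references at all simple types can be implemented with one monomorphic top-level handler and recursion, and cannot be implemented without a top-level handler. Lexically scoped handlers need neither a top-level handler nor a supply of fresh labels.

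## 1 Introduction

Which effects can a programmer define for herself?

Felleisen [1991] made such questions precise. A feature is *macro-expressible* in a language when each of its constructs can be replaced by a fixed piece of syntax, leaving the rest of the program untouched and its behaviour unchanged. Forster, Kammar, Lindley and Pretnar [2017] applied this notion to effect handlers (EFF), monadic reflection (MON) and delimited control (DEL), presented over a common call-by-push-value core [Levy 2004]. They proved that the three untyped calculi express one another, and that their natural type systems break this equivalence. They closed by asking how handlers compare with local effects such as ML references. Kammar and Pretnar [2017] believed that handlers alone cannot implement references.

Other work also compares features one pair at a time. Shan [2007] relates static and dynamic control operators, and Hillerström and Lindley [2018] relate deep and shallow handlers. Piróg et al. [2019] and Ikemori et al. [2023] recover typed equivalences by adding polymorphism. Kobayashi and Kameyama [2026] treat one-shot operators, coroutines and references. The closest general results are of two kinds. Filinski [1994] represents every definable monad using control operators. Kanneganti et al. [1993] and Longley [2009] give languages that define all computable elements of particular sequential or game models. To our knowledge, no necessary and sufficient condition for an effect to be macro-expressible by handlers has been given.

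We give such conditions. Our source is an arbitrary simply typed extension of the core, specified only by the answers of its programs. We assume neither a monad nor an operational semantics for it. We call it *lawful* when it validates the equations of call-by-push-value. Figure 1 summarises the results.

| The translation may use | A lawful language is expressible exactly when it is | Example |
|---|---|---|
| macros | continuous and locally sequential | lexically scoped handlers |
| macros and a top-level handler | continuous and sequential | ML references |
| the same, with recursion also translated | computable | parallel convergence test |

*Fig. 1. What EFF, DEL and MON express. The second and third examples are not expressible in the row above their own.*

The conditions are necessary because a translated program can be run symbolically. For sufficiency, a macro must learn enough about its arguments to imitate an arbitrary construct. We use normalisation by evaluation [Berger and Schwichtenberg 1991; Danvy 1996; Filinski 2001] to read the arguments lazily, and sequentiality says which part is safe to read next. The difficult case is the first row. There a macro cannot know whether it is running at top level or is itself being read by another macro, and it has no counter from which to draw fresh names.

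Our macros depend on the type at which a construct is used. They are correct in Felleisen's sense of preserving the answers of whole programs. They are neither step-by-step simulations nor efficient.

Our contributions are:

- an exact characterisation of macro expressibility in EFF, DEL and MON (Theorem 3.1);
- exact characterisations under a top-level handler, where typed and untyped targets have the same power over lawful languages (Theorems 3.2 and 3.3);
- an answer, for simple types, to the question about references (Corollaries 6.1 and 6.4); and
- a macro translation of lexically scoped handlers into ordinary ones, and monomorphic typed translations between the three abstractions under a top-level handler (Corollaries 6.2 and 6.3).

Section 2 recalls the calculi. Section 3 states the theorems and proves necessity. Sections 4 and 5 prove sufficiency. Section 6 gives applications and Section 7 concludes.

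## 2 The calculi: MAM, EFF, DEL, MON

The calculus MAM of Forster et al. has the following values, computations and types:

$$
\begin{aligned}
V,W &::= x \mid () \mid (V,W) \mid \mathbf{inj}_\ell V \mid \{M\}\\
M,N &::= \mathbf{case}\ V\ \mathbf{of}\ (x,y)\to M \mid \mathbf{case}\ V\ \mathbf{of}\ \{\mathbf{inj}_{\ell_i}x_i\to M_i\}_i \mid V!\\
&\quad\ \mid \mathbf{return}\ V \mid x\leftarrow M;N \mid \lambda x.M \mid M\,V \mid \langle M,N\rangle \mid \mathbf{prj}_i M\\
A,B &::= 1 \mid A\times B \mid \{\mathbf{inj}_{\ell_i}A_i\}_i \mid U_E C
\qquad\qquad C ::= FA \mid A\to C \mid C_1\,\&\,C_2
\end{aligned}
$$

A judgement $\Gamma\vdash_E M:C$ carries an effect annotation $E$. Thunking and forcing move $E$ between the judgement and the type, and the other rules keep it fixed. We write $0$ for the empty variant type and $\mathbf{bit}$ for the booleans.

The *basic frames* $\mathcal B$ are $x\leftarrow[\,];N$, $[\,]\,V$ and $\mathbf{prj}_i[\,]$. A *hoisting context* $\mathcal H$ is a stack of basic frames. The *terminal* computations are $\mathbf{return}\ V$, $\lambda x.M$ and $\langle M,N\rangle$. Reduction $\leadsto$ applies the six usual β-rules in evaluation contexts $\mathcal C$.

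Our *core* is MAM with recursion, $\mathbf{rec}\ x.M\leadsto M[\{\mathbf{rec}\ x.M\}/x]$, typed as usual. Let $\Omega:=\mathbf{rec}\ x.x!$. A term is *finite* if it uses $\mathbf{rec}$ only in $\Omega$. Put $\mathbf{rec}^0x.M:=\Omega$ and $\mathbf{rec}^{k+1}x.M:=M[\{\mathbf{rec}^kx.M\}/x]$. The finite term $M^{(k)}$ results from replacing every $\mathbf{rec}$ in $M$ by $\mathbf{rec}^k$.

Each of EFF, DEL and MON adds a delimiter, which is an evaluation frame but not a basic one, and a construct that captures the context up to it:

$$
\begin{aligned}
\mathbf{handle}\ \mathcal H[\mathsf{op}\,V]\ \mathbf{with}\ H &\leadsto H^{\mathsf{op}}[V/p,\ \{\lambda y.\mathbf{handle}\ \mathcal H[\mathbf{return}\ y]\ \mathbf{with}\ H\}/k]\\
\langle \mathcal H[\mathbf{S_0}k.M]\mid x.N\rangle &\leadsto M[\{\lambda y.\langle \mathcal H[\mathbf{return}\ y]\mid x.N\rangle\}/k]\\
[\mathcal H[\mu(M)]]^T &\leadsto T^{\mathrm{bind}}[\{M\}/y,\ \{\lambda x.[\mathcal H[\mathbf{return}\ x]]^T\}/f].
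\end{aligned}
$$

A delimiter around $\mathbf{return}\ V$ passes $V$ to its return clause.

The names EFF, DEL and MON refer to the untyped calculi. Recursion adds nothing to them, since $\mathbf{rec}\ x.M$ is simulated exactly by $R!\,R$ with $R=\{\lambda r.M[\{r!\,r\}/x]\}$.

We write EFF⁺, DEL⁺ and MON⁺ for the typed calculi of Forster et al., extended with $\mathbf{rec}$ and the recursive variant type $\mathbf{nat}=\{\mathbf{inj}_Z 1\mid\mathbf{inj}_S\mathbf{nat}\}$. Their effects are, respectively, finite sets of monomorphic operations, stacks of answer types, and stacks of monads. Type preservation and the canonical forms of closed values are unaffected by the two additions. Every partial computable function on $\mathbf{nat}$ can be programmed with core constructs, at any effect.

A closed computation $P$ has *answer* $b\in\{\mathsf{True},\mathsf{False}\}$, written $P\Downarrow b$, if $P\leadsto^*\mathbf{return}\ (\mathbf{inj}_bV)$. We write $X_1\cong X_2$ when exchanging $X_1$ and $X_2$ in a closed program, outside monad definitions, never changes whether it has an answer or which. In a typed calculus we consider programs of type $F\,\mathbf{bit}$ at any effect.

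We need a context lemma in the style of Mason and Talcott [1991]. With $\sigma$ a closing substitution, a *use* of $X$ is a closed program of the form:

- $\mathcal C[X\sigma]$, if $X$ is a computation;
- $\mathcal C[(X\sigma)[T]]$ with $T$ terminal, if $X$ is a hoisting context;
- $\mathcal C[(X\sigma)!]$, $\mathcal C[\mathbf{case}\ X\sigma\ \mathbf{of}\cdots]$ or $\mathbf{return}\ X\sigma$, if $X$ is a value.

**Lemma 2.1 (replacement).** *In each of the six calculi, if corresponding uses of $X_1$ and $X_2$ have the same answers, then $X_1\cong X_2$.*

*Proof.* Let $\vec x$ list the free variables of $X_1$ and $X_2$. Add to the syntax a marker $\sharp(\vec V)$ of the same sort and type, and let $Z^i$ be $Z$ with each marker read as $X_i[\vec V/\vec x]$. By symmetry it suffices to show that $Z^1\Downarrow b$ implies $Z^2\Downarrow b$ for closed $Z$. We use induction on the length of the run.

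Suppose $Z$ is not a use of a marker. The reduction rules only copy, discard or substitute into the subterms they do not inspect, and they capture hoisting contexts whole. So either $Z$ is already an answer, or there is a $Z'$ with $Z^i\leadsto Z'^i$ for both $i$, and the induction hypothesis applies.

If $Z$ is a use of a marker, unfold that occurrence to $X_1[\vec V/\vec x]$, obtaining $Y$. Then $Y^1=Z^1$, and $Y^2$ and $Z^2$ are corresponding uses, so we may replace $Z$ by $Y$. The term $Y$ is again a use of a marker only if $X_1$ is a variable or the empty context, and then $Y$ is smaller than $Z$. Finitely many unfoldings therefore lead to the first case. ∎

The *laws* are the well-typed instances of the β-rules of MAM and of the following equations, with the usual freshness conditions:

$$
\begin{gathered}
\mathcal B[x\leftarrow M;N]=x\leftarrow M;\mathcal B[N]\qquad \mathcal B[\Omega]=\Omega\qquad M=x\leftarrow M;\mathbf{return}\ x\\
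M=\lambda x.M\,x\qquad M=\langle\mathbf{prj}_1M,\mathbf{prj}_2M\rangle\qquad V=\{V!\}\qquad V=()\\
N[V/z]=\mathbf{case}\ V\ \mathbf{of}\ (x,y)\to N[(x,y)/z]\\
N[V/z]=\mathbf{case}\ V\ \mathbf{of}\ \{\mathbf{inj}_{\ell_i}x\to N[\mathbf{inj}_{\ell_i}x/z]\}_i
\end{gathered}
$$

**Lemma 2.2 (target meta-theory).** *In each of the six calculi:*

1. *If $M\leadsto^*N$ for possibly open terms, then $M\cong N$.*
2. *If no use of $M$ has an answer, then $M\cong\Omega$.*
3. *If the calculus is typed, the laws hold up to $\cong$.*
4. *For every context $\mathcal X$, $\mathcal X[M]\Downarrow b$ if and only if $\mathcal X[M^{(k)}]\Downarrow b$ for some $k$.*

*Proof.* Parts 1 and 2 follow from Lemma 2.1, since reduction is deterministic and stable under substitution and evaluation contexts. They give the β-rules and $\mathcal B[\Omega]=\Omega$.

The two laws about sequencing each compare two hoisting contexts around $M$. A well-typed use puts some $\mathbf{return}\ V$ in the hole, and the two sides then have a common reduct. For the remaining laws, a well-typed use applies a function, projects from a computation pair, or forces a thunk, and a closed value of product or variant type is a pair or an injection. In each case the expanded side reduces to the other. A value of type $1$ has no well-typed use.

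For part 4, treat $\mathbf{rec}^j$ as a primitive that steps to its definition. By part 1 this changes no answers. A run with an answer never executes $\mathbf{rec}^0$, so erasing its counters gives a run of $\mathcal X[M]$. Conversely, a run of $\mathcal X[M]$ with fewer than $k$ steps is reproduced when the counters start at $k$. ∎

## 3 Arbitrary effects

A *language* $L$ consists of:

- decidable sets of effect annotations (including $\emptyset$), of *opaque* value types $o$, and of *constants* $c$;
- a computable assignment to each constant of an *atomic* type, meaning an opaque type or a thunk type; and
- a partial function $\mathrm{ev}$ from programs to $\{\mathsf{True},\mathsf{False}\}$, with $\mathrm{ev}(\mathbf{return}\ b)=b$ and $\mathrm{ev}(\Omega)$ undefined.

A *program* is a closed, type-annotated core term $\vdash_\emptyset P:F\,\mathbf{bit}$ over the constants. We write $\simeq$ for the contextual equivalence induced by $\mathrm{ev}$. The language is *lawful* if the laws hold up to $\simeq$. It is *plain* if, like ML, it has no effect system, so that $\emptyset$ is its only annotation.

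Constants also account for computation constructs that bind variables. A construct $\kappa(x.M)$ is represented, at each of its typings, by the constant $\{\lambda f.\kappa(x.f!\,x)\}$. By the β-rules, a macro for either yields a macro for the other.

A *macro translation* of $L$ computably assigns a closed target value $\underline c$ to each constant. It extends to terms $M\mapsto\underline M$ by fixing all core constructs, and must satisfy

$$\mathrm{ev}(P)=b\iff\underline P\Downarrow b.$$

A macro translation *under a top-level handler* also provides one closed evaluation context $\mathcal W$, and uses $\mathcal W[\underline P]\Downarrow b$ on the right.

A translation is *typed* if it maps annotations to effects and opaque types to value types so that $c:A$ implies $\underline c:\underline A$, where core type constructors are fixed. The image of $\emptyset$ may be a non-empty effect. If $\mathcal W$ is present, it must turn a returner of $\mathbf{bit}$ at that effect into a pure one.

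**Patterns and spines.** The *patterns* $p$ of a value type are built from $()$, pairs and injections, with distinct variables at exactly the atomic positions. A *spine* $q$ of a computation type is a sequence of argument patterns and projections that leads to a returner type $FA_q$. We write $M\,q$ for $M$ eliminated by $q$. Each type has finitely many patterns or spines, up to renaming. We write $p\langle\vec V\rangle$ and $q\langle\vec V\rangle$ for the result of replacing their variables by $\vec V$.

The term $M\ \mathbf{to}\ \{p\to N_p\}_p$ abbreviates $z\leftarrow M$ followed by nested matching on $z$. A variable pattern $x$ is matched by $x\leftarrow\mathbf{return}\ z$, and $()$ by doing nothing. Similarly, $\mathbf{fun}\{q\to M_q\}_q$ abbreviates nested abstractions, computation pairs and matchings. Each branch occurs exactly once in the expansion. With $\vec y$ the variables of $p$ or $q$, we have

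$$
\mathbf{return}\ p\langle\vec V\rangle\ \mathbf{to}\ \{p\to N_p\}\leadsto^*N_p[\vec V/\vec y],\qquad
\mathbf{fun}\{q\to M_q\}\ q\langle\vec V\rangle\leadsto^*M_q[\vec V/\vec y].\tag{1}
$$

By induction on types, the laws give

$$
x\leftarrow M;N\ =\ M\ \mathbf{to}\ \{p\to N[p/x]\},\qquad M=\mathbf{fun}\{q\to M\,q\}.\tag{2}
$$

Moving $\mathcal H$ inside the sequencing, then applying (2) and β, gives

$$
\mathcal H[M\ \mathbf{to}\ \{p\to N_p\}]=M\ \mathbf{to}\ \{p\to\mathcal H[N_p]\}.\tag{3}
$$

**The conditions.** The language is *continuous* if $\mathrm{ev}(P)=b$ holds exactly when $\mathrm{ev}(P^{(k)})=b$ for some $k$.

A *skeleton* $X$ is a closed finite returner with finitely many typed holes in computation position, each occurring once. We write $X[\vec M]$ for a filling of its holes, which may capture variables.

The language is *sequential* if there is a partial computable function $\delta$ on skeletons of programs, returning an answer or a hole, such that for every program $X[\vec M]$:

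- if $\delta(X)=b$, then $\mathrm{ev}(X[\vec M])=b$;
- if $\delta(X)$ is undefined, or is a hole $i$ with $M_i=\Omega$, then $\mathrm{ev}(X[\vec M])$ is undefined.

This is an effective form of the sequentiality property of Plotkin [1977] and Berry [1978].

Its local version applies to plain languages and uses Führmann's [1999] notion of thunkability. A possibly open returner $M$ is *pure with pattern $p$* if, for all returners $N$ and $N_{p'}$ of a common type,

$$
N[\{M\}/y]\ \simeq\ M\ \mathbf{to}\ \{p\to N[\{\mathbf{return}\ p\}/y],\ \ p'\to N_{p'}\ (p'\ne p)\},\tag{4}
$$

where the variables of $p$ are fresh for $N$. Thus $M$ may be run once, in advance, and its result matches $p$.

A plain language is *locally sequential* if there is a partial computable function $\delta$ on all skeletons, returning a pattern, a hole or $\mathsf{escape}$, such that for every filling, possibly with further free variables:

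- if $\delta(X)=p$, then $X[\vec M]$ is pure with pattern $p$;
- if $\delta(X)=\mathsf{escape}$, then $\mathrm{ev}$ is undefined on every program $\mathcal H[X[\vec M]]$;
- if $\delta(X)$ is undefined, or is a hole $i$ with $M_i=\Omega$, then $X[\vec M]\simeq\Omega$.

*Example.* For exceptions, $\delta$ sends $\mathit{catch}!\,\{[\,]_1\}\,\{[\,]_2\}$ to hole 1. It sends $\mathit{catch}!\,\{\mathit{raise}!\}\,\{\mathbf{return}\ \mathsf{True}\}$ to the pattern $\mathsf{True}$, and $x\leftarrow\mathit{raise}!;[\,]_1$ to $\mathsf{escape}$.

**Theorem 3.1 (macro expressibility).** *User-defined effects are the locally sequential ones: for a plain language $L$, the following are equivalent.*

1. *$L$ is lawful, continuous and locally sequential.*
2. *$L$ has a typed macro translation into* EFF⁺.
3. *$L$ is lawful and has a macro translation into one, equivalently each, of* EFF, DEL *and* MON.

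**Theorem 3.2 (top-level handlers).** *A top-level handler removes the need for locality: for any language $L$, the following are equivalent.*

1. *$L$ is lawful, continuous and sequential.*
2. *$L$ has a typed macro translation under a top-level handler into one, equivalently each, of* EFF⁺, DEL⁺ *and* MON⁺.
3. *$L$ is lawful and has a macro translation under a top-level handler into one, equivalently each, of* EFF, DEL *and* MON.

A *language over* MAM is defined in the same way, without $\mathbf{rec}$ and $\Omega$. It may provide recursion through constants, which are then translated like any others.

**Theorem 3.3 (universality).** *Over* MAM*, only the laws and computability matter: a language over* MAM *satisfies condition 2 of Theorem 3.2 if and only if it is lawful and $\mathrm{ev}$ is partial computable.*

In all three theorems, the translation into EFF⁺ needs only one operation, $\mathsf{ask}:\mathbf{nat}\to\mathbf{nat}$. We begin with necessity.

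**Proposition 3.4 (necessity).** *Suppose $L$ has a macro translation into one of the six calculi, possibly under a top-level handler. Then $L$ is continuous and sequential, and it is lawful if the translation is typed. If $L$ is plain and lawful and there is no top-level handler, then $L$ is locally sequential.*

*Proof.* Contexts translate to contexts, so $\underline M\cong\underline N$ implies $M\simeq N$. Lawfulness and continuity now follow from Lemma 2.2(3, 4).

Given a skeleton $X$, run $\mathcal W[\underline X]$, representing each hole by a marker applied to the variables in its scope. Until a marker reaches evaluation position, every step is valid for all fillings. Let $\delta(X)$ be $b$ if the run has answer $b$, be $i$ if marker $i$ reaches evaluation position, and be undefined otherwise. This witnesses sequentiality.

For the last claim, regard the target as untyped. Let $X':=X\ \mathbf{to}\ \{p\to\mathbf{return}\ p\}$. Lawfulness gives $X[\vec M]\simeq X'[\vec M]$, so it suffices to verify the conditions for $X'[\vec M]$. Run $\underline{X'}$. Its outermost frame lies under no delimiter and is never captured. There are four possibilities.

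- The run ends in $\mathbf{return}\ p\langle\vec V\rangle$. Put $\delta(X)=p$. By Lemma 2.2(1), both sides of (4) translate to terms $\cong\underline N[\{\mathbf{return}\ p\langle\vec V\rangle\}/y]$, with the markers in $\vec V$ filled in.
- It ends in an operation call, shift or reflection under no delimiter. Put $\delta(X)=\mathsf{escape}$. The term remains stuck in every hoisting context.
- Marker $i$ reaches evaluation position. Put $\delta(X)=i$. If $M_i=\Omega$, Lemma 2.2(2) applies.
- The run is infinite, or is stuck in another way. The same then happens in every evaluation context, so Lemma 2.2(2) applies. Leave $\delta(X)$ undefined. ∎

## 4 Normal forms

An *atom* $h$ is a constant or a variable of atomic type. Normal returners $n$ and normal values $v$ are given by

$$
\begin{aligned}
n&::=\Omega\ \mid\ \mathbf{return}\ p\langle\vec v\rangle\ \mid\ h!\,q\langle\vec v\rangle\ \mathbf{to}\ \{p\to n_p\}_p\\
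v&::=h\ \text{(of opaque type)}\ \mid\ \{\mathbf{fun}\{q\to n_q\}_q\}.
\end{aligned}
$$

These are focused normal forms in the style of Zeilberger [2008]. We obtain them by hereditary substitution [Watkins et al. 2002].

**Lemma 4.1 (normalisation).** *Every finite program is equal, by the laws, to a normal one. Over* MAM *the normal form contains no $\Omega$.*

*Proof.* Say that a term *normalises* if the laws equate it to a normal one.

*(a) Every atom normalises.* For $h$ of thunk type, the laws and (2) give $h=\{\mathbf{fun}\{q\to h!\,q\ \mathbf{to}\ \{p\to\mathbf{return}\ p\}\}\}$. The variables of $q$ and $p$ have smaller types, so we conclude by induction.

*(b) If $t$ is a normal returner or value and $v:A$ is normal, then $t[v/x]$ normalises.*

*(c) If $n:FA$ and all $n_p$ are normal, then $n\ \mathbf{to}\ \{p\to n_p\}$ normalises.*

We prove (b) and then (c) by induction on the size of $A$, with inner inductions on $t$ and $n$.

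In (b), the only case not immediate from the inner hypothesis is $t=x!\,q\langle\vec w\rangle\ \mathbf{to}\ \{p\to n_p\}$ with $v=\{\mathbf{fun}\{q\to m_q\}\}$. Normalise $\vec w[v/x]$ and $n_p[v/x]$ to $\vec w'$ and $n'_p$. By (1), $t[v/x]$ equals $m_q[\vec w'/\vec y]\ \mathbf{to}\ \{p\to n'_p\}$. The types of $\vec y$ and the type $A_q$ are smaller than $A$, so the outer hypotheses apply.

In (c), if $n=\Omega$ the result is $\Omega$. If $n=\mathbf{return}\ p\langle\vec v\rangle$, use (1) and then (b), at types no larger than $A$. Otherwise use (3) and the inner hypothesis.

Now let $\sigma$ replace each free variable by a pattern of its type. We show by induction on finite terms, for all such $\sigma$, that $V\sigma$ equals some $p\langle\vec v\rangle$ and that $(M\sigma)\,q$ normalises for every spine $q$.

- Variables and constants use (a). Thunks use (2). The other value formers, $\mathbf{return}$ and $\Omega$ are immediate.
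- For $V!$, normalise $V\sigma$ and use (1).
- An abstraction or computation pair consumes the first entry of $q$ by β. A projection extends $q$.
- For $M\,V$, write $V\sigma=p\langle\vec v\rangle$, normalise $(M\sigma)\,p\,q$, and substitute $\vec v$ using (b).
- For a matching on $V$, write $V\sigma=p\langle\vec v\rangle$, select the branch by β, and extend $\sigma$ by the relevant subpatterns of $p$. Normalise the branch and substitute $\vec v$ using (b).
- Finally, $((x\leftarrow M;N)\sigma)\,q$ equals $M\sigma\ \mathbf{to}\ \{p\to(N\sigma[p/x])\,q\}$ by (2) and (3). Apply (c).

No step introduces $\Omega$ into a term without it. ∎

## 5 Macro translations

Fix a lawful language $L$. Until Section 5.5 the target is EFF⁺. Every annotation translates to $E:=\{\mathsf{ask}:\mathbf{nat}\to\mathbf{nat}\}$, and every opaque type to $D:=U_EF0$.

### 5.1 Trees as computations

*Trees* are finite and are generated by the constructors below. Each tree stands for a well-typed returner of $L$, and we use it as that term.

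| Tree | Term |
|---|---|
| $\Omega$ | $\Omega$ |
| $\mathsf{leaf}(h)$ | $\mathbf{return}\ h$ |
| $\mathsf{thunk}((t_q)_q)$ | $\mathbf{return}\ \{\mathbf{fun}\{q\to t_q\}\}$ |
| $\mathsf{ret}_p(t_1,\dots,t_k)$ | $z_1\leftarrow t_1;\dots;z_k\leftarrow t_k;\mathbf{return}\ p\langle z_1,\dots,z_k\rangle$ |
| $\mathsf{call}_{C,q}(t_0,\dots,t_k)$ | $z_0\leftarrow t_0;\dots;z_k\leftarrow t_k;\ z_0!\,q\langle z_1,\dots,z_k\rangle$, where $z_0!:C$ |
| $\mathsf{bind}_A(t,(t_p)_p)$ | $t\ \mathbf{to}\ \{p\to t_p\}$, where $t:FA$ |

A child $t_q$ or $t_p$ is in the scope of the variables of $q$ or $p$. The *label* of a vertex other than $\Omega$ is its constructor without the children. The label, type and annotation of a vertex determine the types, annotations and bound variables of its children.

A normal form has an evident tree $|n|$. In particular,

$$|h!\,q\langle\vec v\rangle\ \mathbf{to}\ \{p\to n_p\}|=\mathsf{bind}\big(\mathsf{call}_{C,q}(\mathsf{leaf}(h),|\vec v|),(|n_p|)_p\big).$$

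By β, $|n|\simeq n$ and $|v|\simeq\mathbf{return}\ v$.

We reserve the even numbers as *names* for variables and code all other labels by odd numbers. A *naming* $\rho$ is any map from variables to names. It need not be injective.

A closed target computation $Z$ *presents $t$ under $\rho$* if one of the following holds:

- $t=\Omega$ and $Z$ reduces forever.
- $Z\leadsto^*\mathcal H[\mathsf{ask}\ m]$, where $m$ is the root label of $t$, or $\rho(x)$ if $t=\mathsf{leaf}(x)$. Moreover, for each child $t_j$ binding $\vec y$, and all names $\vec a$ for those variables, $\mathcal H[\mathbf{return}\ \ulcorner j,\vec a\urcorner]$ presents $t_j$ under $\rho[\vec y\mapsto\vec a]$.

So a presenting computation announces a label, and the reply tells it which child to become.

For each source variable $x$ we reserve a target variable $a_x:\mathbf{nat}$. A term $Z$ over these variables *presents $t$* if, for every $\rho$, substituting $\rho(x)$ for each $a_x$ gives a computation that presents $t$ under $\rho$. Statements about reduction of such terms are likewise meant for every $\rho$.

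Define

$$\mathrm{node}(m;Z_1,\dots,Z_k):=r\leftarrow\mathsf{ask}\ m;\ \text{decode } r \text{ as } \ulcorner j,\vec a\urcorner\text{ and run }Z_j.$$

Here $Z_j$ may use the variables $\vec a$, and a malformed reply leads to $\Omega$. Two facts follow from the definition of presentation, the second half of the first by induction on the tree.

- **(P1)** If $Z$ presents $t$, then so does every term that reduces to $Z$, and so does $\mathcal H[Z]$.
- **(P2)** If $\mathcal H[Z_j]$ presents $t_j$ for each $j$, then $\mathcal H[\mathrm{node}(m;\vec Z)]$ presents the tree with label $m$ and children $\vec t$.

We read a presented tree with the following handler, coding lists by numbers:

$$
\begin{aligned}
\mathrm{ans}(m,k,w)&:=\mathbf{case}\ w\ \mathbf{of}\ \{\mathsf{nil}\to\mathbf{return}\ m,\ \ r::w'\to k!\,r\,w'\}\\
H_0&:=\{\mathbf{return}\ x\mapsto\Omega,\ \ \mathsf{ask}\ m\ k\mapsto\lambda w.\mathrm{ans}(m,k,w)\}.
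\end{aligned}
$$

Its result type is $\mathbf{nat}\to F\,\mathbf{nat}$, at any effect. Suppose $Z$ presents $t$ under $\rho$, and let $f=\{\lambda w.(\mathbf{handle}\ Z\ \mathbf{with}\ H_0)\,w\}$. Let $w$ be a list of replies that describes a path in $t$ and names the variables bound along it. By induction on $w$, the computation $f!\,w$ returns the label or name at the end of the path, or reduces forever if that vertex is $\Omega$. We call any $f$ with this behaviour an *oracle for $t$*.

Let $\delta$ be a function on skeletons as in Section 3. The program $\mathrm{talk}_{\delta,A}(f)$ reads a tree of type $FA$ as $\delta$ directs. It maintains a skeleton $X$ whose holes correspond to vertices, starting with a single hole for the root. It repeats two steps.

1. Compute $\delta(X)$. If the result is not a hole, return it.
2. Otherwise query $f$ twice about the vertex of that hole. Name the $l$-th variable bound along the path $4l$ in the first query, and $4l+2$ in the second.
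   - If the replies are an odd label, fill the hole with the corresponding row of the table, with new holes for the children.
   - If they are $4l$ and $4l+2$, fill it with $\mathbf{return}\ x$ for the $l$-th bound variable $x$.
   - If they are the same even number, return $\mathsf{foreign}$.

This is a computation on numbers with calls to $f$, so it can be written with $\mathbf{nat}$ and core constructs alone. The double query replaces a supply of fresh names. A free variable may share its name with a bound variable in one query, but only bound variables change their names between the two.

**Lemma 5.1 (dialogue).** *Let $f$ be an oracle for $s$. Then $\mathrm{talk}_{\delta,A}(f)$ has one of the following outcomes. The outcome, including any returned value, depends on $s$ and not on the naming.*

1. *It returns $\delta(X)$, which is not a hole, and $s=X[\vec s]$.*
2. *It reduces forever, and $s=X[\vec s]$ where $\delta(X)$ is undefined or is a hole $i$ with $s_i=\Omega$.*
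3. *It returns $\mathsf{foreign}$, and $s$ has a free variable.*

*Proof.* The loop maintains $s=X[\vec s]$, where $\vec s$ are the subtrees at the holes. A variable bound in $s$ gives two different replies, and a free variable $x$ gives $\rho(x)$ twice. So the sequence of skeletons does not depend on $\rho$. Each completed round consumes a vertex of the finite tree $s$. The loop therefore returns, or diverges while computing $\delta(X)$, or diverges while querying a vertex $\Omega$. ∎

### 5.2 The macros

For an atomic type $A$, the value $\uparrow_Ad:\underline A$ turns a suspended presentation $d:D$ into a value. The computation $\downarrow_Ax:F0$ presents a value $x:\underline A$. These are lazy versions of the two maps of normalisation by evaluation. Below, $x_1,\dots,x_k$ are the variables of the current pattern or spine, and $\uparrow\mathrm{name}(\vec a)$ is formed componentwise.

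$$
\begin{aligned}
\mathrm{name}(a)&:=\{\mathrm{node}(a;)\}\qquad\qquad \uparrow_o d:=d\qquad\qquad \downarrow_o x:=x!\\
\uparrow_{UC}d&:=\{\mathbf{fun}\{q\to\mathrm{invoke}_{A_q}(\{\mathrm{node}(\mathsf{call}_{C,q};\ d!,\downarrow x_1,\dots,\downarrow x_k)\})\}\}\\
\downarrow_{UC}x&:=\mathrm{node}\big(\mathsf{thunk};\ (\mathrm{down}_{A_q}[x!\,q\langle\uparrow\mathrm{name}(\vec a)\rangle])_q\big)\\
\mathrm{down}_A[M]&:=M\ \mathbf{to}\ \{p\to\mathrm{node}(\mathsf{ret}_p;\ \downarrow x_1,\dots,\downarrow x_k)\}\\
\mathrm{emit}_A(e)&:=\mathrm{node}\big(\mathsf{bind}_A;\ e!\ \mathbf{to}\ \{\},\ (\mathbf{return}\ p\langle\uparrow\mathrm{name}(\vec a)\rangle)_p\big)
\end{aligned}
$$

A constant $c:A$ translates to $\underline c:=\ \uparrow_A\mathrm{name}(\ulcorner c\urcorner)$, where $\ulcorner c\urcorner$ codes the label $\mathsf{leaf}(c)$.

It remains to choose $\mathrm{invoke}_A(e):F\underline A$. Under a top-level handler we take $\mathrm{invoke}:=\mathrm{emit}$. Without one, $L$ is plain and $\delta$ witnesses local sequentiality, and we take $\mathrm{invoke}:=\mathrm{try}$, where

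$$
\begin{aligned}
\mathrm{try}_A(e):=\ &u\leftarrow\mathrm{talk}_{\delta,A}(\{\lambda w.(\mathbf{handle}\ e!\ \mathbf{with}\ H_0)\,w\});\\
&\text{if } u \text{ codes a pattern } p \text{ then }\mathbf{return}\ p\langle\uparrow\mathrm{part}(e,p,1),\dots,\uparrow\mathrm{part}(e,p,k)\rangle\\
&\text{else }\mathrm{emit}_A(e)\\[2pt]
\mathrm{part}(e,p,i):=\ &\{\mathrm{node}(\mathsf{bind}_A;\ e!,\ (Z_{p'})_{p'})\},\quad Z_p=\mathrm{name}(a_i)!,\quad Z_{p'}=\Omega\ \ (p'\neq p).
\end{aligned}
$$

For a returner $s$ and a pattern $p$ with variables $\vec y$, write

$$s.(p,i):=s\ \mathbf{to}\ \{p\to\mathbf{return}\ y_i,\ \ p'\to\Omega\ (p'\ne p)\}.$$

If $e!$ presents $s$, then $\mathrm{part}(e,p,i)!$ presents the tree $s.(p,i)$, by (P2).

Thus $\mathrm{try}$ first attempts to answer a call locally. If the call is pure, it returns a result whose atomic components remember the call that produced them. If the call escapes, or the dialogue meets a variable belonging to an enclosing reader, it passes the call outwards.

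The definitions at $UC$ use $\uparrow$ and $\downarrow$ only at proper subterms of $UC$. So the macros are finite pieces of syntax, computable from $c$. They are well typed at $E$ with the types stated above.

An *environment* $\theta$ assigns to each atom $h$ in scope a tree $t_h$ that returns the type of $h$, and a value $d_h:D$ such that $d_h!$ presents $t_h$. For constants we always take $\mathsf{leaf}(c)$ and $\mathrm{name}(\ulcorner c\urcorner)$. Under a binder, $\theta^+$ extends $\theta$ by $t_y=\mathsf{leaf}(y)$ and $d_y=\mathrm{name}(a_y)$ for the fresh bound variables $y$. For a normal returner $n$, and likewise for a normal value:

- $n^\theta$ is the target term obtained by replacing each constant or free variable $h$ by $\uparrow d_h$;
- $n_\theta$ is the tree obtained from $|n|$ by replacing each such $\mathsf{leaf}(h)$ by $t_h$.

For closed $n$ these are $\underline n$ and $|n|$.

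**Lemma 5.2 (soundness of presentation).** *The computation $\mathrm{down}[n^\theta]$ presents a tree $t\simeq n_\theta$ whose free variables are among those of $n_\theta$. The same holds for $\downarrow v^\theta$ and $v_\theta$. If $\mathrm{invoke}=\mathrm{emit}$, the presented trees are $n_\theta$ and $v_\theta$ themselves.*

*Proof.* We use induction on normal forms, for all $\theta$.

For an opaque atom, $\downarrow h^\theta=d_h!$ presents $t_h$. For $v=\{\mathbf{fun}\{q\to n_q\}\}$, branch $q$ of $\downarrow v^\theta$ reduces to $\mathrm{down}[n_q^{\theta^+}]$ by (1). The induction hypothesis, (P1) and (P2) then apply. For $n=\mathbf{return}\ p\langle\vec v\rangle$, the term $\mathrm{down}[n^\theta]$ reduces to $\mathrm{node}(\mathsf{ret}_p;\downarrow\vec v^{\,\theta})$, and we argue likewise. The term $\mathrm{down}[\Omega]$ presents $\Omega$.

Let $n=h!\,q\langle\vec v\rangle\ \mathbf{to}\ \{p\to n_p\}$. Then $n^\theta$ has the form $\mathcal K[(\uparrow d_h)!\,q\langle\vec v^{\,\theta}\rangle]$, where the basic frame $\mathcal K$ holds the branches. By (1),

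$$n^\theta\leadsto^*\mathcal K[\mathrm{invoke}(e)],\qquad e=\{\mathrm{node}(\mathsf{call}_{C,q};\ d_h!,\downarrow\vec v^{\,\theta})\}.$$

By the induction hypothesis for $\vec v$ and (P2), $e!$ presents a tree $s\simeq\mathsf{call}_{C,q}(t_h,\vec v_\theta)$ with no additional free variables. Hence

$$n_\theta\simeq s\ \mathbf{to}\ \{p\to(n_p)_{\theta^+}\}.\tag{5}$$

If $\mathrm{invoke}=\mathrm{emit}$, we are in Case 1 below. If $\mathrm{invoke}=\mathrm{try}$, Lemma 5.1 puts us in one of three cases, the same for all namings.

*Case 1: $\mathrm{invoke}(e)\leadsto^*\mathrm{emit}(e)$.* Apply (P2) with $\mathcal H=\mathrm{down}[\mathcal K]$. The first branch presents $s$, by (P1). The branch for $p$ is

$$\mathrm{down}[\mathcal K[\mathbf{return}\ p\langle\uparrow\mathrm{name}(\vec a)\rangle]]\leadsto^*\mathrm{down}[n_p^{\theta^+}],$$

which presents some $t_p\simeq(n_p)_{\theta^+}$. Take $t=\mathsf{bind}(s,(t_p)_p)$ and use (5).

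*Case 2: the dialogue reduces forever.* Then $\mathrm{down}[n^\theta]$ presents $\Omega$. Local sequentiality gives $s\simeq\Omega$, so $n_\theta\simeq\Omega$ by (5).

*Case 3: the dialogue returns a pattern $p$, with variables $\vec y$.* Then $s$ is pure with pattern $p$. Extend $\theta$ to the environment $\theta'$ with $t_{y_i}=s.(p,i)$ and $d_{y_i}=\mathrm{part}(e,p,i)$. We claim that

$$n^\theta\leadsto^*n_p^{\theta'}\qquad\text{and}\qquad n_\theta\simeq(n_p)_{\theta'}.\tag{6}$$

The reduction follows from (1). For the equivalence, take a fresh variable $y$. Let $N$ be $(n_p)_{\theta^+}$ with each $\mathsf{leaf}(y_i)$ replaced by $(y!).(p,i)$. By β,

$$N[\{s\}/y]\simeq(n_p)_{\theta'}\qquad\text{and}\qquad N[\{\mathbf{return}\ p\}/y]\simeq(n_p)_{\theta^+}.$$

Now (4), with $N_{p'}=(n_{p'})_{\theta^+}$, equates $(n_p)_{\theta'}$ with the right side of (5). This proves (6). The free variables of $(n_p)_{\theta'}$ are among those of $n_\theta$, so the induction hypothesis for $n_p$ and $\theta'$ finishes the case. ∎

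### 5.3 Locally sequential effects as effect handlers

We prove that condition 1 of Theorem 3.1 implies condition 2. Take $\mathrm{invoke}=\mathrm{try}$.

By continuity and Lemma 2.2(4), it suffices to prove correctness for finite programs. Both $L$ and EFF⁺ validate the laws, so by Lemma 4.1 it suffices to treat normal programs. We show, for every normal $n:F\,\mathbf{bit}$ and every environment $\theta$ of closed trees and values, that

$$n^\theta\Downarrow b\iff\mathrm{ev}(n_\theta)=b.$$

We use induction on $n$. The cases $\Omega$ and $\mathbf{return}\ b$ are immediate. Otherwise we follow the three cases in the proof of Lemma 5.2. The tree $s$ is now closed, so the dialogue cannot return $\mathsf{foreign}$.

- In Case 1 the dialogue therefore returned $\mathsf{escape}$. The target is stuck at an unhandled $\mathsf{ask}$. By (5) and local sequentiality, $\mathrm{ev}(n_\theta)$ is undefined.
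- In Case 2 the target diverges and $n_\theta\simeq\Omega$.
- In Case 3 we apply (6) and the induction hypothesis, as $\theta'$ is again closed. ∎

### 5.4 Sequential effects as a top-level handler

We prove that condition 1 of Theorem 3.2 yields a typed translation into EFF⁺. Take $\mathrm{invoke}=\mathrm{emit}$, so that the macros contain no handlers. Let $\delta$ witness sequentiality, and let $\mathit{start}$ be a number that codes no list. Define

$$
\begin{aligned}
H_1:=\{&\mathbf{return}\ x\mapsto\Omega,\\
&\mathsf{ask}\ m\ k\mapsto\lambda w.\ \text{if } w=\mathit{start}\text{ then }\mathrm{talk}_{\delta,\mathbf{bit}}(\{\lambda w'.\mathrm{ans}(m,k,w')\})\text{ else }\mathrm{ans}(m,k,w)\}\\
\mathcal W:=\ &u\leftarrow(\mathbf{handle}\ \mathrm{down}_{\mathbf{bit}}[\,]\ \mathbf{with}\ H_1)\ \mathit{start};\ \text{return the answer coded by } u.
\end{aligned}
$$

This is an evaluation context, and $\mathcal W[\underline P]$ is well typed at the empty effect.

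As before, it suffices to treat a normal program $n$. By Lemma 5.2, $\mathrm{down}[\underline n]$ presents the closed tree $|n|$. If $n=\Omega$, neither side has an answer. Otherwise the first $\mathsf{ask}$ starts the dialogue. The handler $H_1$ behaves like $H_0$ on lists, so the dialogue receives an oracle for $|n|$.

Outcome 3 of Lemma 5.1 is impossible. In outcome 1 the target returns $\delta(X)$, which is $\mathrm{ev}(n)$ by sequentiality. In outcome 2 the target diverges and $\mathrm{ev}(n)$ is undefined. ∎

The same construction serves a lawful language over MAM with partial computable $\mathrm{ev}$. Let $\delta(X)$ be the first hole of $X$ if there is one, and $\mathrm{ev}(X)$ otherwise. Every program has a normal form $n$ without $\Omega$. The dialogue reads all of $|n|$ and then computes $\mathrm{ev}(|n|)$.

### 5.5 One handler as delimited continuations or monadic reflection

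Each construction above uses only $\mathsf{ask}$ and copies of one closed handler $H=\{\mathbf{return}\ x\mapsto N_r,\ \mathsf{ask}\ m\ k\mapsto N_a\}$, whose clauses contain no operation calls or handlers. Translate such programs as follows.

| EFF | DEL | MON |
|---|---|---|
| $\mathsf{ask}\ V$ | $\mathbf{S_0}k.N_a[V/m]$ | $\mu(\lambda k.N_a[V/m])$ |
| $\mathbf{handle}\ M\ \mathbf{with}\ H$ | $\langle M\mid x.N_r\rangle$ | $[M]^{\mathsf{Cont}}\,\{\lambda x.N_r\}$ |

The last column is the translation of Forster et al. from DEL to MON, applied to the middle one. The continuation monad $\mathsf{Cont}$ has unit $\lambda c.c!\,x$ and bind $\lambda c.y!\,\{\lambda z.f!\,z\,c\}$.

**Lemma 5.3 (one handler).** *Both translations preserve and reflect the answers of the programs of Sections 5.3 and 5.4. For Section 5.4 they also preserve typing.*

*Proof.* The DEL program follows the EFF program step for step.

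In MON, put $c=\{\lambda x.N_r\}$. Then $[\mathbf{return}\ V]^{\mathsf{Cont}}c\leadsto^+N_r[V/x]$, and

$$[\mathcal H[\mu(\lambda k.N)]]^{\mathsf{Cont}}\,c\leadsto^+N[\{\lambda z.\{\lambda x.[\mathcal H[\mathbf{return}\ x]]^{\mathsf{Cont}}\}!\,z\,c\}/k].$$

So allow $\{\lambda x.[\mathcal H[\mathbf{return}\ x]]^{\mathsf{Cont}}\}!\,V\,c$ as a second representation of $\mathbf{handle}\ \mathcal H[\mathbf{return}\ V]\ \mathbf{with}\ H$. In evaluation position it reduces to the first representation in two steps. Every EFF step is then matched by at least one MON step. In both targets, answers correspond to answers and an unhandled $\mathsf{ask}$ corresponds to a stuck term.

For typing, $H_1$ has pure clauses and result type $R=\mathbf{nat}\to F\,\mathbf{nat}$. Send $E$ to the stack $(\emptyset,R)$ in DEL⁺, and to the monad $\mathsf{Cont}$ on $U_\emptyset(\alpha\to R)\to R$ in MON⁺. Each entry of the table then has the type of its EFF counterpart. ∎

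*Proof of Theorems 3.1–3.3.* In Theorems 3.1 and 3.2, condition 1 implies the others by Sections 5.3 and 5.4 and Lemma 5.3, forgetting types where needed. The converses are Proposition 3.4.

In Theorem 3.3, sufficiency follows from the end of Section 5.4 and Lemma 5.3. Conversely, a typed translation makes the language lawful by Lemma 2.2(3), and running $\mathcal W[\underline P]$ computes $\mathrm{ev}(P)$. ∎

## 6 Applications

### 6.1 References as effect handlers

Let REF be the plain language with an opaque type $\mathbf{ref}\,A$ and constants $\mathit{new}_A$, $\mathit{get}_A$ and $\mathit{set}_A$ for every value type $A$, including thunk and reference types. Its function $\mathrm{ev}$ is given by the usual store semantics.

**Corollary 6.1 (references).** REF *has a typed macro translation under a top-level handler into each of* EFF⁺, DEL⁺ *and* MON⁺.

*Proof.* The store rules inspect only locations, and merely copy the stored values. So the proof of Lemma 2.1 applies to pairs of a store and a program, with reading and writing through a value counted as further uses of it. These uses do not occur at unit or thunk types. Lemma 2.2 follows as before, with part 1 restricted to core steps. Hence REF is lawful and continuous. Running a skeleton from the empty store, as in Proposition 3.4, shows that it is sequential. Apply Theorem 3.2. ∎

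In an untyped calculus a handler can simply carry the heap. Here the handler has one fixed monomorphic type and receives only numbers, yet it implements dynamically allocated cells of every type, including cyclic higher-order store.

### 6.2 Lexically scoped handlers as effect handlers

A lexically scoped handler gives its body a capability that reaches that particular handler, skipping any others [Biernacki et al. 2020]. Encodings of such handlers commonly generate fresh labels at run time [Tang and Lindley 2025].

Let LEX be the plain language with, at each typing, the constant

$$\{\lambda f.\lambda r.\lambda g.\ \mathbf{lex}\ \alpha.\,(f!\,\{\lambda x.\mathbf{do}_\alpha x\})\ \mathbf{with}\ (r,g)\}.$$

The construct $\mathbf{lex}$ is an evaluation frame that binds the label $\alpha$, and labels carry arities. The new rules are

$$
\begin{aligned}
\mathbf{lex}\ \alpha.\,(\mathbf{return}\ V)\ \mathbf{with}\ (r,g)&\leadsto r!\,V^\dagger\\
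\mathbf{lex}\ \alpha.\,\mathcal C[\mathbf{do}_\alpha V]\ \mathbf{with}\ (r,g)&\leadsto g!\,V^\dagger\,\{\lambda y.\mathbf{lex}\ \alpha.\,\mathcal C[\mathbf{return}\ y]\ \mathbf{with}\ (r,g)\}.
\end{aligned}
$$

Bound labels are kept distinct by renaming. In $V^\dagger$, every label that would leave its scope becomes a dead label, whose invocation is stuck.

**Corollary 6.2 (lexical handlers).** LEX *has a macro translation, with no top-level handler, into each of* EFF, DEL *and* MON*, and a typed one into* EFF⁺.

*Proof.* The new rules are stable under evaluation contexts and capture-avoiding substitution, and they capture basic frames without inspecting them. Source terms have no free labels, so $\dagger$ acts on a marker by acting on its arguments. The proofs of Lemmas 2.1 and 2.2 therefore apply, where the substitution in a use may mention labels bound by the surrounding evaluation context.

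The argument of Proposition 3.4 then applies to the reduction relation of LEX itself. A skeleton has no free labels, so the $\mathsf{escape}$ case does not arise, and a dead invocation is stuck in every context. Hence LEX is lawful, continuous and locally sequential. Apply Theorem 3.1. ∎

### 6.3 The typed calculi

**Corollary 6.3 (typed translations).** *Each of the three typed calculi of Forster et al., with or without recursion, has a typed macro translation under a top-level handler into each of* EFF⁺, DEL⁺ *and* MON⁺.

*Proof.* Regarded as a language, each calculus has a typed translation into its own extension, with $\mathcal W=[\,]$. Apply Theorem 3.2 or Theorem 3.3. ∎

These translations use no polymorphism beyond the monad definitions already present in MON. They are consistent with the nonexistence theorem of Forster et al., whose proof needs the types of the target to denote finite sets.

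### 6.4 Nonexistence results

Kobayashi and Kameyama [2026] prove a result like the next one for one-shot control.

**Corollary 6.4 (references are not local).** REF *has no macro translation into* EFF, DEL *or* MON *without a top-level handler.*

*Proof.* Otherwise REF would be locally sequential. The skeleton $M=\mathit{new}!\,\mathsf{True}$ has no holes, and $x\leftarrow M;\mathbf{return}\ \mathsf{True}$ has an answer. So $M$ would be pure. Take

$$N:=r\leftarrow y!;\ s\leftarrow y!;\ z\leftarrow\mathit{set}!\,r\,\mathsf{False};\ \mathit{get}!\,s.$$

The left side of (4) answers $\mathsf{True}$ and the right side answers $\mathsf{False}$. ∎

The last two rows of Figure 1 also differ. Interpret the core in posets, with $F$ as lifting and recursion as the least fixed point. Add a constant $\mathit{par}:U(UF1\to UF1\to F1)$ that converges exactly when at least one argument does, and read $\mathrm{ev}$ off the model.

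The resulting language is lawful. It is not sequential, because no choice for $\delta$, defined or undefined, is valid on the skeleton

$$z\leftarrow\mathit{par}!\,\{[\,]_1\}\,\{[\,]_2\};\ \mathbf{return}\ \mathsf{True}.$$

So it has no macro translation, even under a top-level handler. However, every type denotes a finite poset, so $\mathrm{ev}$ is partial computable. If recursion is provided by fixed-point constants, Theorem 3.3 gives a translation.

## 7 Conclusion and further work

We have characterised the lawful, simply typed effects that handlers, monadic reflection and delimited control can express. Macros give the continuous, locally sequential effects. A top-level handler removes the need for locality, and translating recursion leaves only computability. Deciding whether a new construct is expressible now comes down to checking properties of that construct, without designing an encoding.

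For references, the belief of Kammar and Pretnar is correct for macros alone. With recursion and one top-level handler, it fails at simple types. Their own setting has let-polymorphism, and our type-indexed macros do not provide a polymorphic $\mathit{new}$.

Several questions remain. One is to characterise expressibility by macros that are uniform in types, or over a polymorphic or untyped core. Another concerns typed translations that must send the empty effect to itself. A third is cost: our macros repeatedly re-run their arguments, and it would be useful to know which effects admit translations with constant or polynomial overhead. Finally, the proofs here have not been mechanised.
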